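\documentclass{amsart}
\usepackage[margin=1.5in]{geometry}
\usepackage{amssymb,amsfonts,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\G}{\mathcal G}
\newcommand{\asdim}{\operatorname{asdim}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\BC}{\mathrm{BC}}
\newcommand{\rest}{\restriction}
\newcommand{\Stwo}{\mathbf{\Sigma}^1_2}
\newcommand{\Pone}{\mathbf{\Pi}^1_1}

\begin{document}

\title[Padded filtrations and Borel asymptotic dimension]{Padded Filtrations and the Complexity of Finite Borel Asymptotic Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

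\begin{abstract}
We give a short, self-contained proof of the theorem of Greb\'ik and Higgins that \emph{finite Borel asymptotic dimension} is a $\Stwo$-complete property of locally finite Borel graphs.
Their analysis of graphs generated by a function is replaced by one observation about hyperfiniteness witnesses of acyclic graphs.
The same proof shows that the property remains $\Stwo$-complete for acyclic graphs of maximum degree $3$, which answers a question of theirs.
\end{abstract}

\maketitle

\section{Introduction}

Many properties of \emph{Borel graphs} assert that some Borel labeling of the vertices exists, and are therefore $\Stwo$.
Proving that such a property is \emph{$\Stwo$-complete} shows that it has no characterization of lower projective complexity than its definition.
The model for results of this kind is the theorem of Todor\v{c}evi\'c and Vidny\'anszky \cite{tv2021} on finite Borel chromatic number.

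\emph{Borel asymptotic dimension}, a definable version of an invariant of Gromov, was developed by Conley, Jackson, Marks, Seward and Tucker-Drob \cite{cjmst2023} as a means of proving hyperfiniteness (definitions are recalled in Section~\ref{sec:Prelim}).
Greb\'ik and Higgins determined its complexity, and the purpose of this note is to give a simpler proof of their result.

\begin{thm}[Theorem~1.1, \cite{gh2026}]\label{thm:main}
The codes of locally finite Borel graphs $\G$ with $\asdim_B(\G)<\infty$ form a $\Stwo$-complete set.
\end{thm}

Our tool is a condition on how fast a witness to hyperfiniteness grows.
A \emph{filtration} of a Borel graph $\G$ is an increasing sequence $(\G_j)_{j\in\N}$ of Borel graphs on the same vertex set, each with finite connected components, whose union is $\G$.
Thus $\G$ is \emph{hyperfinite} exactly when it has a filtration.
Write $[x]_j$ for the $\G_j$-component of a vertex $x$, and $B_r(F)$ for the set of vertices within $\G$-distance $r$ of a set $F$.
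We call the filtration \emph{padded at $x$} if
$$B_j([x]_j)\subseteq [x]_{j+1}\quad\text{for infinitely many } j\in\N,$$
and \emph{padded} if it is padded at every vertex.

\begin{thm}\label{thm:Padded}
If a locally finite acyclic Borel graph $\G$ has a padded filtration, then $\asdim_B(\G)\le 3$.
\end{thm}

At any one vertex, a filtration becomes padded when we pass to a sparse enough subsequence.
We use this to build a reduction out of \emph{any} hyperfinite, locally finite, acyclic graph of infinite Borel asymptotic dimension.
The shift graph gives Theorem~\ref{thm:main}.
A $3$-regular graph from \cite{cjmst2020} gives the following positive answer to \cite[Question~6.1]{gh2026}.

\begin{thm}\label{thm:Bounded}
The codes of bounded-degree Borel graphs $\G$ with $\asdim_B(\G)<\infty$ form a $\Stwo$-complete set.
The same is true for acyclic Borel graphs of maximum degree at most $3$.
\end{thm}

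\begin{remark}[Comparison with earlier proofs]
The proof in \cite{gh2026} has a set-theoretic part and a combinatorial part.
The first is quoted from Frisch, Shinko and Vidny\'anszky \cite[Theorem~3.1]{fsv2024} and rests on \cite[Theorem~1.6]{tv2021}.
Bernshteyn and K\'atay \cite{bk2026} recently found a short classical substitute for this machinery, which they apply to colorings.
The combinatorial part, \cite[Sections~3 and~5]{gh2026}, is unaffected by their work.
It encodes forward-independent hitting sets as homomorphisms to auxiliary digraphs, constructs such sets on non-dominating subsets of the shift graph, modifies the resulting graphs so that they are generated by functions, and converts hitting sets into bounded covers and back.

All of these steps disappear here.
Their place is taken by Theorem~\ref{thm:Padded}, whose proof compares the first stage at which $[x]_j$ contains the $r$-ball around $x$ with the first stage at which it contains the $2r$-ball.
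We also prove the set-theoretic part in full, so that Theorem~\ref{thm:main} depends only on textbook facts: the Lusin--Novikov and Galvin--Prikry theorems, K\H{o}nig's lemma, Borel codes, and universal sets and tree representations for $\Pone$.
We do not reprove the other theorems of \cite{gh2026}.
\end{remark}

\begin{remark}[Sources of the ideas]
The diagonal argument in Section~\ref{sec:Complexity}, including its use of tree homomorphisms, a fixed point and a tree of least rank, is that of \cite[Theorem~3.1]{bk2026}, specialized to our problem; no novelty is claimed for it.
The set in Lemma~\ref{lem:Borel} is an instance of a construction in the proof of \cite[Theorem~3.1]{fsv2024}, which goes back to the non-dominating sets of \cite{tv2021}.
Speeding up a witness to hyperfiniteness is a familiar device \cite{bj2007,cm2016,fsv2024}.
Padded filtrations are relatives of toasts, from which covers with finite pieces are obtained by looking near boundaries (see \cite{qw2022}).
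Lemma~\ref{lem:Annuli} applies the usual cover of a tree by annuli (see \cite[Chapter~9]{roe2003}) to one finite piece at a time, in the spirit of \cite{cjmst2023}.
\end{remark}

Section~\ref{sec:Prelim} fixes notation and records standard facts.
The reduction is constructed in Section~\ref{sec:Complexity}, and the three theorems above are proved in Section~\ref{sec:FinAsDim}.
Section~\ref{sec:OpenProbs} poses a question.

\section{Preliminaries}\label{sec:Prelim}

Vertical sections of a subset of a product are denoted by subscripts.
The space $[\N]^\N$ consists of the infinite subsets of $\N$, which we also regard as strictly increasing sequences.
It is homeomorphic to $\N^\N$.

Let $\G$ be a locally finite Borel graph on a Polish space $X$, with graph metric $\rho$.
By the Lusin--Novikov theorem \cite[18.10]{kechris1995}, $\rho$ is Borel, and quantifying over the connected component of a vertex preserves Borelness.
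We use this without comment.
A set is \emph{invariant} if it is a union of connected components.
We let $\G'$ be the graph on $\N^\N\times X$ in which $(c,x)$ and $(c',y)$ are adjacent when $c=c'$ and $x,y$ are adjacent in $\G$.

\medskip

\noindent{\bf Borel asymptotic dimension.}
An \emph{$r$-chain} in $U\subseteq X$ is a finite sequence of points of $U$ in which consecutive terms are at distance at most $r$.
Two points lie in the same \emph{$r$-component} of $U$ if an $r$-chain in $U$ joins them.
Then $\asdim_B(\G)\le d$ means that, for each $r\ge1$, $X$ is covered by $d+1$ Borel sets whose $r$-components have uniformly bounded $\rho$-diameter \cite[Definition~3.2]{cjmst2023}.

We store all these covers in one set $C\subseteq X\times\N^2$, writing $C^{r,i}=\{x:(x,r,i)\in C\}$.
Call $C$ a \emph{witness on} an invariant Borel set $Z$ if
\begin{equation}\label{eq:Witness}
\begin{split}
\exists d\ \forall r\ge 1\ \exists M\ \big[\,&Z\subseteq C^{r,0}\cup\dots\cup C^{r,d},\text{ and for all } i\le d\text{ and all}\\
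&r\text{-chains } x_0,\dots,x_n \text{ in } Z\cap C^{r,i},\ \rho(x_0,x_n)\le M\,\big].
\end{split}
\end{equation}
So $\asdim_B(\G\rest Z)<\infty$ if and only if there is a Borel witness on $Z$.
Apart from quantifiers over $\N$, condition \eqref{eq:Witness} has only universal quantifiers.

\medskip

\noindent{\bf Codes and $\Stwo$-completeness.}
The Borel subsets of a Polish space are listed as $C(c)$, for $c$ in a $\Pone$ set $\BC\subseteq\N^\N$ of \emph{codes}, in such a way that:
\begin{itemize}
\item the relations ``$c\in\BC$ and $z\in C(c)$'' and ``$c\in\BC$ and $z\notin C(c)$'' are $\Pone$;
\item a code for the section $Y_a$ of a Borel set $Y$ can be found as a Borel function of $a$.
\end{itemize}
See \cite[35.B]{kechris1995} and \cite[3H]{moschovakis2009}.
Graphs are transferred to $2^\N$ by a Borel isomorphism and coded by their edge sets.
A $\Stwo$ set is \emph{$\Stwo$-complete} if every $\Stwo$ subset of $\N^\N$ (equivalently, of any Polish space) is its preimage under a Borel map.
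The upper bounds in our theorems are routine.

\begin{lem}\label{lem:Upper}
The sets in Theorems~\ref{thm:main} and~\ref{thm:Bounded} are $\Stwo$.
\end{lem}

\begin{proof}
Being a locally finite graph, being acyclic, and having bounded degree or degree at most $3$ are $\Pone$ conditions on a code.
By the Lusin--Novikov theorem, a locally finite $\G$ admits Borel maps $g_n:2^\N\to2^\N$ with $B_1(x)=\{g_n(x):n\in\N\}$ for all $x$.
This is a $\Pone$ condition on codes for $\G$ and for $\{(x,n,k):g_n(x)(k)=1\}$.
Given such maps, $\rho(x,y)\le M$ says that some composition of $M$ of them sends $x$ to $y$.
The intermediate values can be quantified existentially or universally, so this relation and its negation are both $\Pone$ in the codes.
Hence \eqref{eq:Witness}, with $Z=2^\N$, is $\Pone$ in codes for $(g_n)$ and $C$.
Now quantify existentially over these two codes.
\end{proof}

\noindent{\bf Trees.}
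Let $\Tr$ be the Polish space of nonempty trees on $\N$.
Every $\Pone$ subset of $(\N^\N)^k$ is the preimage of the set of well-founded trees under a continuous map \cite[32.B]{kechris1995}.
For $t\in T\in\Tr$, put $\rk_T(t)=\infty$ if $t$ lies on an infinite branch, and otherwise $\rk_T(t)=\sup\{\rk_T(t^\frown i)+1:t^\frown i\in T\}<\omega_1$.
Here $\infty$ exceeds every ordinal.
Let $\rk(T)=\rk_T(\emptyset)$.
A \emph{homomorphism} from $T$ to a tree $Q$ is a map $h:\N^{<\N}\to\N^{<\N}$ such that $h[T]\subseteq Q$, and $h(s)\subsetneq h(t)$ whenever $s\subsetneq t\in T$.

The next two lemmas are standard; compare \cite[2.9 and 35.26]{kechris1995} and \cite[Lemmas~2.8 and~2.10]{bk2026}.

\begin{lem}\label{lem:Rank}
There is a homomorphism from $T$ to $Q$ if and only if $\rk(T)\le\rk(Q)$.
For a fixed well-founded $T$, it can be chosen as a Borel function of $Q$.
\end{lem}

\begin{proof}
A homomorphism maps an infinite branch into an infinite branch and, by induction, does not decrease ranks.
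Conversely, let $\rk(T)\le\rk(Q)$.
Send the root and all sequences outside $T$ to $\emptyset$.
For $t^\frown i\in T$, let $h(t^\frown i)$ be the first child of $h(t)$ in $Q$ of rank at least $\rk_T(t^\frown i)$; it exists because inductively $\rk_Q(h(t))\ge\rk_T(t)$.
If $T$ is well-founded, then this is Borel in $Q$, as the sets $\{Q:u\in Q,\ \rk_Q(u)\ge\alpha\}$ are Borel by induction on $\alpha<\omega_1$.
\end{proof}

\begin{lem}\label{lem:Fixed}
Let $P=\N^\N\times\N^\N$, and let $D\subseteq P\times\Tr$ be $\Pone$.
There is a continuous $\tau:P\to\Tr$ such that $\tau(p)$ is well-founded if and only if $(p,\tau(p))\in D$.
\end{lem}

\begin{proof}
Let $V\subseteq\N^\N\times(\N^\N\times P)$ be a universal $\Pone$ set, and let $\theta$ be a continuous map such that $\theta(e,e',p)$ is well-founded exactly when $(e',p)\in V_e$.
The set $\{(e',p):(p,\theta(e',e',p))\in D\}$ is $\Pone$, so it equals $V_e$ for some $e$.
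Put $\tau(p)=\theta(e,e,p)$.
\end{proof}

\section{Complexity of padded filtrations}\label{sec:Complexity}

This section shows that it is $\Stwo$-hard to tell graphs with a padded filtration from graphs of infinite dimension.

\begin{thm}\label{thm:Reduction}
Let $\G$ be a hyperfinite, locally finite Borel graph on a Polish space $X$ with $\asdim_B(\G)=\infty$, and let $A\subseteq\N^\N$ be $\Stwo$.
There is a Borel set $Y\subseteq\N^\N\times\N^\N\times X$, with each $Y_a$ invariant under $\G'$, such that:
\begin{enumerate}
\item[(i)] if $a\in A$, then $\G'\rest Y_a$ has a padded filtration;
\item[(ii)] if $a\notin A$, then $\asdim_B(\G'\rest Y_a)=\infty$.
\end{enumerate}
\end{thm}

Fix a filtration $(\G_j)$ of $\G$.
Say that $w\in[\N]^\N$ \emph{pads} $x$ if the filtration $(\G_{w(j)})_{j\in\N}$ is padded at $x$, that is, if $B_j([x]_{w(j)})\subseteq[x]_{w(j+1)}$ for infinitely many $j$.
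If $x$ and $y$ are connected in $\G$, then $[x]_n=[y]_n$ for all large $n$.
So the vertices padded by a given $w$ form an invariant set.

\begin{lem}\label{lem:Borel}
If $P$ is Polish and $W\subseteq P\times[\N]^\N$ is closed, then
$$Z=\{(p,x)\in P\times X:\text{every } w\in W_p \text{ pads } x\}$$
is Borel.
\end{lem}

\begin{proof}
Fix a compatible metric on $P$.
Let $R_p$ be the tree of all finite sequences $t$ such that $t\subseteq w$ for some $(q,w)\in W$ with $q$ at distance less than $2^{-|t|}$ from $p$.
Each set $\{p:t\in R_p\}$ is open, and since $W$ is closed, $W_p$ is the set of infinite branches of $R_p$.

For $x\in X$ and a nonempty finite sequence $s$, let $R(p,x,s)$ consist of those $t\in R_p$ that extend $s$ and satisfy
$$B_j([x]_{t(j)})\not\subseteq[x]_{t(j+1)}\quad\text{whenever } |s|\le j+1<|t|.$$
This is a tree with root $s$, and $(p,x)\notin Z$ exactly when it has an infinite branch for some $s$.
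It is finitely branching, because the finite set $B_j([x]_{t(j)})$ is contained in $[x]_n$ for all large $n$.
By K\H{o}nig's lemma, $(p,x)\in Z$ if and only if $R(p,x,s)$ is finite for every $s$, which is a Borel condition.
\end{proof}

The graph $\G'\rest Y_a$ will have one section for each potential code $c$ of a witness.
When $a\notin A$, the section at $c$ defeats the code $c$.

\begin{proof}[Proof of Theorem~\ref{thm:Reduction}]
Choose a continuous map $(a,b)\mapsto T_{a,b}\in\Tr$ such that $a\in A$ if and only if $T_{a,b}$ is well-founded for some $b\in\N^\N$.
Fix a homeomorphism $\iota:\N^\N\times(\N^{<\N})^{\N^{<\N}}\to[\N]^\N$.
For $a\in\N^\N$ and $Q\in\Tr$, put
\begin{align*}
W_{a,Q}&=\{\iota(b,h): h\text{ is a homomorphism from } T_{a,b}\text{ to } Q\},\\
Z_{a,Q}&=\{x\in X:\text{every } w\in W_{a,Q}\text{ pads } x\}.
\end{align*}
The set $W\subseteq\N^\N\times\Tr\times[\N]^\N$ is closed, so $Z$ is Borel by Lemma~\ref{lem:Borel}.
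Each $Z_{a,Q}$ is invariant.

We use codes for Borel subsets of $\N^\N\times X\times\N^2$, so that $C(c)_c\subseteq X\times\N^2$.
By the form of \eqref{eq:Witness}, the statement ``$c\in\BC$ and $C(c)_c$ is a witness on $Z_{a,Q}$'' defines a $\Pone$ set of triples $(a,c,Q)$.
Apply Lemma~\ref{lem:Fixed} to this set to get $\tau$, and let $Y_{a,c}=Z_{a,\tau(a,c)}$.
Then $Y$ is Borel, each $Y_a$ is invariant, and
\begin{equation}\label{eq:Diagonal}
\tau(a,c)\text{ is well-founded}\iff c\in\BC\text{ and } C(c)_c\text{ is a witness on } Y_{a,c}.
\end{equation}

\begin{claim}\label{cl:Rank}
For all $a,c\in\N^\N$, there is $b$ with $\rk(T_{a,b})\le\rk(\tau(a,c))$.
\end{claim}

\begin{proof}
Otherwise $\tau(a,c)$ is well-founded, and $W_{a,\tau(a,c)}=\emptyset$ by Lemma~\ref{lem:Rank}.
Then $Y_{a,c}=X$, and \eqref{eq:Diagonal} gives a Borel witness on $X$.
This contradicts $\asdim_B(\G)=\infty$.
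\end{proof}

(i). Let $a\in A$, and choose $b$ so that $\rk(T_{a,b})$ is least possible.
Then $T_{a,b}$ is well-founded, and by Claim~\ref{cl:Rank} we have $\rk(T_{a,b})\le\rk(\tau(a,c))$ for every $c$.
Lemma~\ref{lem:Rank} gives homomorphisms $h_c$ from $T_{a,b}$ to $\tau(a,c)$ such that $c\mapsto h_c$ is Borel.
The sequence $w_c=\iota(b,h_c)$ belongs to $W_{a,\tau(a,c)}$, so it pads every point of $Y_{a,c}$.
Let $\mathcal H_j$ be the subgraph of $\G'\rest Y_a$ whose section at $c$ is $\G_{w_c(j)}\rest Y_{a,c}$.
These graphs are Borel, and since each $Y_{a,c}$ is invariant, they form a padded filtration.

\medskip

(ii). Let $a\notin A$.
Every $T_{a,b}$ is ill-founded, and hence so is every $\tau(a,c)$, by Claim~\ref{cl:Rank}.
Suppose that $\G'$ has a Borel witness on $Y_a$, and let $c$ be a code for it.
Then the section $C(c)_c$ is a witness on $Y_{a,c}$.
By \eqref{eq:Diagonal}, $\tau(a,c)$ is well-founded, a contradiction.
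\end{proof}

\section{Finite asymptotic dimension for graphs with a padded filtration}\label{sec:FinAsDim}

We first note that in an acyclic graph, finite $r$-components can be cut into uniformly bounded ones.
We then obtain finite $r$-components from a padded filtration and deduce the main results.

\subsection{From finite pieces to bounded pieces}

\begin{lem}\label{lem:Annuli}
Let $\G$ be a locally finite acyclic Borel graph, let $r\ge1$, and let $U$ be a Borel set of vertices whose $r$-components are finite.
Then $U$ is the union of two Borel sets whose $r$-components have diameter at most $4r$.
\end{lem}

\begin{proof}
For $x\in U$, let $o(x)$ be the least point of its $r$-component in a fixed Borel linear order, and let $k(x)=\lfloor\rho(o(x),x)/r\rfloor$.
Split $U$ into two parts according to the parity of $k(x)$.
Let $v(x)$ be the vertex on the path from $o(x)$ to $x$ whose distance from $o(x)$ is $r\cdot\max\{k(x)-1,0\}$.
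Then $\rho(x,v(x))<2r$, so it is enough to show that $v(x)=v(y)$ whenever $x,y$ lie in the same part and $\rho(x,y)\le r$.

For such $x,y$ we have $o(x)=o(y)$ and $|k(x)-k(y)|\le1$, so $k(x)=k(y)$.
Thus $v(x)$ and $v(y)$ are equally far from $o(x)$.
If they were distinct, then $k(x)\ge2$, and by acyclicity the path from $x$ to $y$ would pass through both of them.
Its length would then exceed $2r$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Padded}}

Let $X$ be the vertex set of $\G$, and fix a padded filtration and $r\ge1$.
For $s\ge1$, let $m_s(x)$ be the least $j$ such that $B_s(x)\subseteq[x]_j$; it exists because balls are finite.
Define the Borel set
$$U=\{x\in X:m_r(x)=m_{2r}(x)\}.$$
By Lemma~\ref{lem:Annuli}, it suffices to show that $U$ and $X\setminus U$ have finite $r$-components.

Suppose that $x,y\in U$ and $\rho(x,y)\le r$, and put $j=m_r(x)$.
Then $B_r(y)\subseteq B_{2r}(x)\subseteq[x]_j$, so $[y]_j=[x]_j$ and $m_r(y)\le m_r(x)$.
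By symmetry, $m_r(y)=j$.
Hence an $r$-chain in $U$ starting at $x$ stays in the finite set $[x]_j$.

Now let $x\notin U$, and choose $j\ge2r$ with $B_j([x]_j)\subseteq[x]_{j+1}$.
If $y\in[x]_j$ is within distance $r$ of a point outside $[x]_j$, then
$$j<m_r(y)\le m_{2r}(y)\le j+1,$$
so $y\in U$.
Hence an $r$-chain in $X\setminus U$ starting at $x$ stays in the finite set $[x]_j$.
\qed

\subsection{Proof of Theorem~\ref{thm:main}}\label{subsec:Main}

Let $\G$ be the \emph{shift graph} on $X=[\N]^\N$, which joins $x$ to $S(x)=x\setminus\{\min x\}$.
Its relevant properties are well known.
Besides $S(x)$, a vertex $x$ has finitely many neighbors, all with smaller minimum than $x$.
So $\G$ is locally finite.
It is acyclic, since a vertex of least minimum on a cycle could have only one neighbor on that cycle.
The edges $\{x,S(x)\}$ with $\min x<j$ form a graph $\G_j$ on whose components $x\setminus\{0,\dots,j-1\}$ is constant, so $(\G_j)$ is a filtration.
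Finally, by the Galvin--Prikry theorem \cite[19.11]{kechris1995}, any finite Borel cover of $X$ has a member containing all infinite subsets of some $x$.
That member contains the ray $x,S(x),S^2(x),\dots$, so $\asdim_B(\G)=\infty$.

Given a $\Stwo$ set $A\subseteq\N^\N$, take $Y$ from Theorem~\ref{thm:Reduction}.
The graphs $\G'\rest Y_a$ are locally finite and acyclic, so Theorem~\ref{thm:Padded} yields
$$a\in A\iff\asdim_B(\G'\rest Y_a)<\infty.$$
Add the remaining points of $\N^\N\times X$ as isolated vertices, which does not affect this equivalence.
As $Y$ is Borel, a code for the resulting graph can be found as a Borel function of $a$.
Together with Lemma~\ref{lem:Upper}, this proves the theorem.
\qed

\subsection{Proof of Theorem~\ref{thm:Bounded}}

Here, and only here, we use two results of Conley, Jackson, Marks, Seward and Tucker-Drob.
First, there is a $3$-regular acyclic hyperfinite Borel graph $\G$ with Borel chromatic number $\chi_B(\G)=4$ \cite[Theorem~1.4(1)]{cjmst2020}.
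Second, every locally finite Borel graph $\mathcal H$ of finite Borel asymptotic dimension satisfies $\chi_B(\mathcal H)\le2\chi(\mathcal H)-1$, where $\chi$ is the ordinary chromatic number \cite[Corollary~8.2]{cjmst2023}.
Since $\chi(\G)=2$, it follows that $\asdim_B(\G)=\infty$.
Apply the second paragraph of Subsection~\ref{subsec:Main} to this $\G$.
All graphs in the range of the reduction are acyclic and have maximum degree at most $3$.
\qed

\section{Open problems}\label{sec:OpenProbs}

Borel graphs of polynomial growth always have finite Borel asymptotic dimension \cite{by2023}.
In particular, the degree $3$ in Theorem~\ref{thm:Bounded} cannot be lowered to $2$.
The graphs used to prove that theorem grow exponentially, and we do not know what happens in between.

\begin{quest}
Is finite Borel asymptotic dimension a $\Stwo$-complete property of Borel graphs of uniformly subexponential growth?
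\end{quest}

\end{document}
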